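\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete restriction for $(x,x^3)$]{A short proof of discrete restriction
for $(x,x^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B05, 11L07, 42B37, 35Q53}
\keywords{Discrete restriction, level set estimates, Davenport's shrinking lemma}

\begin{abstract}
For the exponential sum
\[
Ea(\alpha,\beta)=\sum_{|n|\le N}a(n)e(\alpha n^3+\beta n),
\]
Hughes and Wooley established the sharp bound
\[
\|Ea\|_{L^p(\T^2)}\lesssim_p N^{\frac12-\frac4p}\|a\|_{\ell^2(\Z)}\qquad (p>10),
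\]
together with the case $p=10$ up to a factor $N^\epsilon$. We deduce both results from
one level set estimate. The proof is self-contained, handles arbitrary coefficients
directly, and does not use the circle method.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a natural number, and put $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The extension
operator for the curve $(x,x^3)$ sends a complex sequence $a(n)$ to the function
\[
Ea(\alpha,\beta):=\sum_{|n|\le N}a(n)e(\alpha n^3+\beta n)
\]
on $\T^2$. Its expected mapping properties were formulated by Hughes and Wooley
\cite[Conjecture 1.1]{HW} as follows.

\begin{conjecture}\label{conj}
If $1\le p\le\infty$, then uniformly in $N$ and $a$ one has
\begin{equation}\label{eq:sharp}
\|Ea\|_{L^p(\T^2)}\lesssim_p\bigl(1+N^{\frac12-\frac4p}\bigr)\|a\|_{\ell^2(\Z)}.
\end{equation}
\end{conjecture}

With an extra factor $N^\epsilon$ on the right hand side, this bound was obtained for
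$p\le 6$ by Bourgain \cite{B93}, for $p\ge 14$ by Hu and Li \cite{HL}, and for
$p\ge 12$ by Lai and Ding \cite{LD}. Hughes and Wooley \cite[Theorem 1.2]{HW} then
proved the theorem below. More recently, Lai and Wu \cite{LW} have improved on the eighth
moment bound that follows from these results by interpolation, and Maldague \cite{M} has
obtained eighth and ninth moment estimates involving other norms of the coefficients.
Our purpose is to give a simpler proof of the theorem of Hughes and Wooley.

\begin{theorem}\label{thm:main}
The bound \eqref{eq:sharp} holds whenever $p>10$. Moreover, for each $\epsilon>0$,
\begin{equation}\label{eq:ten}
\|Ea\|_{L^{10}(\T^2)}\lesssim_\epsilon N^{\frac1{10}+\epsilon}\|a\|_{\ell^2(\Z)}.
\end{equation}
\end{theorem}

The original proof has three stages. A system of equations in ten variables is counted
when $a$ is a characteristic function, a Lorentz space lemma transfers the result to
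general sequences, and the range $p>10$ is reached through the $\epsilon$-removal
theorem of Henriot and Hughes \cite{HH}. That theorem applies for all $p>8$, but it
rests on Weyl sum estimates and a delicate major arc analysis. We replace the three
stages by a direct estimate for the set on which $|Ea|$ exceeds $\lambda$. Coefficients
larger than $1/\lambda$ may be discarded, and one application of Cauchy's inequality
to the fourth moment in $\beta$ then does the work. The divisor bound would cost a
factor $N^\epsilon$ here. By shortening two of the variables beforehand, we pay only
$(N/\lambda^2)^\epsilon$, and this is harmless for $p>10$.

Several ingredients are borrowed. The sixth moment estimate is Bourgain's \cite{B93}.
The factorization of the frequencies in the fourth moment, and the separation of its
diagonal terms, are central to \cite{HW}. The argument closest to our use of this
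moment is Maldague's ``horizontal slice energy'' argument \cite[Sections 3.2 and 5]{M},
where it is observed, for certain square functions, that a large value forces the
off-diagonal terms to dominate on the whole slice through that point. The truncation of
the coefficients is the one familiar from the Marcinkiewicz interpolation theorem, and
the absorption of an $L^1$ term follows the Tomas--Stein method. In
Section~\ref{sec:products} we use the simplest case of Davenport's shrinking lemma
\cite[Lemma 12.6]{D}, and Bourgain's device \cite{B89} of taking high moments of a
truncated divisor function. What we need of all these is proved below.

The notation $f\lesssim g$ means that $|f|\le Cg$ for a constant $C$ depending at most
on $\epsilon$ and $p$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. We write
$\|\theta\|$ for the distance from $\theta$ to $\Z$, and
$\widehat g(l)=\int_\T g(\alpha)e(-l\alpha)\dd\alpha$. The only arithmetic fact that we
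quote is the bound $\tau(n)\lesssim n^\epsilon$ for the number of positive divisors of
$n$.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

By homogeneity we may suppose that $a$ is supported in $[-N,N]$ and that
$\|a\|_{\ell^2(\Z)}\le 1$. Cauchy's inequality then gives $|Ea|\le 2N^{1/2}$. Let
$\mu(\lambda)$ denote the measure of the subset of $\T^2$ on which $|Ea|>2\lambda$.
Both assertions of Theorem~\ref{thm:main} are consequences of the following estimate.

\begin{theorem}\label{thm:level}
When $\epsilon>0$ and $0<\lambda\le N^{1/2}$, one has
\[
\mu(\lambda)\lesssim N\lambda^{-10}(N/\lambda^2)^\epsilon.
\]
\end{theorem}

We require one lemma, whose proof occupies Section~\ref{sec:products}.

\begin{lemma}\label{lem:products}
Let $g\in L^2(\T)$ be non-negative. Then, for $\epsilon>0$ and $X,H\ge 1$,
\[
\sum_{1\le |u|,|v|,|w|\le X}|\widehat g(uvw)|^2\lesssim
H^\epsilon\|g\|_2^2+X^3H^{-1}\|g\|_1^2.
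\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
We make use of the identity
\begin{equation}\label{eq:identity}
(x+y+z)^3-x^3-y^3-z^3=3(x+y)(y+z)(z+x).
\end{equation}

Suppose first that $\lambda^4\le 30N$. In this range the sixth moment suffices. The
coefficient $r(l,m)$ of $e(\alpha l+\beta m)$ in $(Ea)^3$ is the sum of $a(x)a(y)a(z)$
over the solutions of $x^3+y^3+z^3=l$ and $x+y+z=m$. If $l\ne m^3$, then $x+y$, $y+z$
and $z+x$ divide the non-zero integer $m^3-l$ and determine $x,y,z$, so the sum has
$O(N^{\epsilon/2})$ terms. If $l=m^3$, then two of the variables sum to zero and the
third is $m$, whence
\[
|r(m^3,m)|\le 3|a(m)|\sum_x|a(x)a(-x)|\le 3|a(m)|.
\]
Parseval's identity and Cauchy's inequality therefore give
\[
\int_{\T^2}|Ea|^6\lesssim N^{\epsilon/2}\sum_{x,y,z}|a(x)a(y)a(z)|^2+\sum_m|a(m)|^2
\lesssim N^{\epsilon/2}.
\]
Thus $\mu(\lambda)\lesssim N^{\epsilon/2}\lambda^{-6}$. This is acceptable, since
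$1\lesssim N\lambda^{-4}$ and $N^{1/2}\lesssim N/\lambda^2$.

Now suppose that $\lambda^4>30N$. Put $b(n)=a(n)$ when $|a(n)|\le 1/\lambda$, and
$b(n)=0$ otherwise. Then $|Ea-Eb|\le\lambda\sum_n|a(n)|^2\le\lambda$, so that
$|Eb|>\lambda$ wherever $|Ea|>2\lambda$. Define
\[
G(\alpha)=\int_\T|Eb(\alpha,\beta)|^4\dd\beta,
\]
and let $g(\alpha)$ be $G(\alpha)$ when $G(\alpha)>\lambda^4/(5N)$, and $0$ otherwise.
As a polynomial in $\beta$, the function $(Eb)^2$ has at most $5N$ frequencies, so
Cauchy's inequality gives $|Eb(\alpha,\beta)|^4\le 5NG(\alpha)$. Hence $g(\alpha)=G(\alpha)$ at
every point $(\alpha,\beta)$ with $|Eb|>\lambda$. By Chebyshev's inequality and the
definition of $g$, we have
\begin{equation}\label{eq:norms}
\mu(\lambda)\le\lambda^{-4}\|g\|_1\quad\text{and}\quad
\|g\|_1\le 5N\lambda^{-4}\|g\|_2^2.
\end{equation}

It remains to bound $\|g\|_2$. By orthogonality and \eqref{eq:identity}, applied to
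$x_1,x_2,-y_1$,
\[
G(\alpha)=\sum_{x_1+x_2=y_1+y_2}b(x_1)b(x_2)\overline{b(y_1)b(y_2)}\,e(-3uvw\alpha),
\]
where $u=x_1+x_2$, $v=x_1-y_1$ and $w=x_2-y_1$. These three integers lie in $[-2N,2N]$
and determine $x_1,x_2,y_1,y_2$. The absolute values of the terms with $u=0$ sum to
$(\sum_x|b(x)b(-x)|)^2\le 1$, and for each of $v=0$ and $w=0$ the corresponding sum is
$(\sum_x|b(x)|^2)^2\le 1$. The terms with $uvw\ne 0$ thus make up a real function $G^*$
with $G^*\ge G-3$. Where $g\ne 0$ we have $G>6$, and so $G\le 2G^*$. Consequently,
\[
\|g\|_2^2\le 2\int_\T gG^*\dd\alpha
=2\sum_{\substack{x_1+x_2=y_1+y_2\\ uvw\ne 0}}
b(x_1)b(x_2)\overline{b(y_1)b(y_2)}\,\widehat g(3uvw).
\]
On bounding $|b(y_2)|$ by $1/\lambda$ and applying Cauchy's inequality, we obtain
\begin{equation}\label{eq:key}
\|g\|_2^4\le 4\lambda^{-2}\sum_{1\le|u|,|v|,|w|\le 2N}|\widehat g(3uvw)|^2.
\end{equation}

Apply Lemma~\ref{lem:products} with $X=6N$ and with $\epsilon/5$ in place of $\epsilon$,
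and then use the second inequality in \eqref{eq:norms}. We find that there is a constant
$C=C(\epsilon)\ge 1$ such that, for every $H\ge 1$,
\[
\|g\|_2^4\le C\lambda^{-2}H^{\epsilon/5}\|g\|_2^2+C(N/\lambda^2)^5H^{-1}\|g\|_2^4.
\]
With the choice $H=2C(N/\lambda^2)^5$, the last term is half the left hand side. Hence
$\|g\|_2^2\lesssim\lambda^{-2}(N/\lambda^2)^\epsilon$, and the theorem follows from
\eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $p=\infty$ was noted above. When $10<p<\infty$, Theorem~\ref{thm:level} with
$\epsilon=(p-10)/4$ gives
\[
\int_{\T^2}|Ea|^p=2^pp\int_0^{N^{1/2}}\lambda^{p-1}\mu(\lambda)\dd\lambda
\lesssim N^{1+\epsilon}\int_0^{N^{1/2}}\lambda^{p-11-2\epsilon}\dd\lambda
\lesssim N^{\frac p2-4},
\]
which is \eqref{eq:sharp}. Since $\|Ea\|_{L^{10}(\T^2)}\le\|Ea\|_{L^p(\T^2)}$, we obtain
\eqref{eq:ten} by taking $p$ close enough to $10$ in terms of the exponent $\epsilon$
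prescribed there.
\end{proof}

We remark that \eqref{eq:ten} alone does not need Section~\ref{sec:products}. The
divisor bound and Parseval's identity show that the sum in \eqref{eq:key} is
$O(N^\epsilon\|g\|_2^2)$. This yields $\mu(\lambda)\lesssim N^{1+\epsilon}\lambda^{-10}$,
and one integrates over $1\le\lambda\le N^{1/2}$.

\section{Fourier coefficients at triple products}\label{sec:products}

To prove Lemma~\ref{lem:products}, we trade the ranges $X,X,X$ of the variables for the
ranges $H,H,X^3/H^2$, so that only divisors of size at most $H$ have to be counted. The
exchange rests on the following case of Davenport's shrinking lemma.

\begin{lemma}\label{lem:shrink}
Let $\theta\in\R$, $X\ge 1$, $0<\eta\le 1/(4X)$ and $0<t\le 1$. Then
\[
\#\{u\in\Z:|u|\le X,\ \|u\theta\|\le\eta\}\le
3t^{-1}\#\{u\in\Z:|u|\le tX,\ \|u\theta\|\le t\eta\}.
\]
\end{lemma}

\begin{proof}
As $\eta<1/2$, the two sets correspond bijectively to the integer points $(u,m)$ in the
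parallelograms $P$ and $tP$, where $P$ is defined by $|u|\le X$ and
$|u\theta-m|\le\eta$. Any two integer points of $P$ satisfy
\[
|um'-u'm|=|u(m'-u'\theta)-u'(m-u\theta)|\le 2X\eta<1,
\]
and so are collinear with the origin. Since $P$ is convex and symmetric, its integer
points are therefore the multiples $j\boldsymbol z$ $(|j|\le J)$ of a single non-zero
vector, for some integer $J\ge 0$. Those with $|j|\le tJ$ lie in $tP$, and their number
is $2\lfloor tJ\rfloor+1\ge t(2J+1)/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:products}]
If $H\ge X$, then each integer $l$ has $O(H^\epsilon)$ representations as $uvw$ in the
sum, by the divisor bound, and the result follows from Parseval's identity. Suppose then
that $H<X$, and put $t=H/X$ and $Y=X/t^2=X^3/H^2$.

We first express the sum over $w$ as an integral. The function
$\nu(\theta)=\int_\T g(\alpha+\theta)g(\alpha)\dd\alpha$ is non-negative and even, with
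$\widehat\nu=|\widehat g|^2$. So for $h\in\Z$, and any continuous $K$ on $\T$ with summable
Fourier coefficients,
\[
\int_\T K(h\theta)\nu(\theta)\dd\theta=\sum_{w\in\Z}\widehat K(w)|\widehat g(hw)|^2.
\]
It follows that, for $W\ge 1$,
\begin{equation}\label{eq:kernel}
\sum_{|w|\le W}|\widehat g(hw)|^2\asymp
W\int_{\|h\theta\|\le 1/(4W)}\nu(\theta)\dd\theta.
\end{equation}
Indeed, for the upper bound take $K(x)=4W\max\{0,1-4W\|x\|\}$. Its coefficients
$(\sin\xi/\xi)^2$, where $\xi=\pi w/(4W)$, are non-negative and exceed $1/2$ for
$|w|\le W$. For the lower bound take the Fej\'er kernel
$K(x)=M^{-1}|\sum_{j=1}^Me(jx)|^2$ with $M=\lfloor W\rfloor$. It is at least $W/5$ when
$\|x\|\le 1/(4W)$, and its coefficients lie in $[0,1]$ and vanish for $|w|>W$.

Next we apply Lemma~\ref{lem:shrink} twice, first to $u$ with $v\theta$ in place of
$\theta$, and then to $v$ with $u\theta$ in place of $\theta$. This gives
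\[
X\,\#\Bigl\{|u|,|v|\le X:\|uv\theta\|\le\frac1{4X}\Bigr\}\le
9Y\,\#\Bigl\{|u|,|v|\le H:\|uv\theta\|\le\frac1{4Y}\Bigr\}.
\]
Integrating against $\nu(\theta)$, and using \eqref{eq:kernel} with $h=uv$ on both sides,
we deduce that
\begin{equation}\label{eq:short}
\sum_{|u|,|v|,|w|\le X}|\widehat g(uvw)|^2\lesssim
\sum_{|u|,|v|\le H}\ \sum_{|w|\le Y}|\widehat g(uvw)|^2.
\end{equation}

Recall that $|\widehat g(l)|\le\|g\|_1$ for all $l$. On the right of \eqref{eq:short}
there are $O(HY)$ terms with $uvw=0$, and these contribute $O(X^3H^{-1}\|g\|_1^2)$. The
remaining terms contribute at most
\begin{equation}\label{eq:rest}
8\sum_{1\le l\le X^3}\rho(l)|\widehat g(l)|^2,
\end{equation}
where $\rho(l)$ counts the pairs of natural numbers $u,v\le H$ with $uv\mid l$. Fix an
integer $k\ge 1+2/\epsilon$. Then $\rho(l)\le H^\epsilon+H^{-2}\rho(l)^k$, as one sees
by considering whether or not $\rho(l)\le H^\epsilon$. On expanding the $k$-th power and
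grouping terms according to the least common multiple $m$ of $u_1v_1,\ldots,u_kv_k$, we
find from the divisor bound that
\[
\sum_{1\le l\le X^3}\rho(l)^k\le\sum_{1\le m\le H^{2k}}\tau(m)^{2k}\frac{X^3}{m}
\lesssim X^3H.
\]
By Parseval's identity, the expression \eqref{eq:rest} is therefore
$O(H^\epsilon\|g\|_2^2+X^3H^{-1}\|g\|_1^2)$, and the lemma is proved.
\end{proof}

\end{document}
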